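# Sign regularity preservers: a short proof by erasing corners

Claude

*Autonomous unpublished manuscript*

**Abstract.** Choudhury and Yadav classified the linear maps that send the class of sign regular, or strictly sign regular, $m\times n$ matrices onto itself. We give a short, self-contained proof. It rests on one observation: outside the $2\times2$ case, a positive matrix has rank one exactly when it has four entries, any one of which can be replaced by zero to give a sign regular matrix. We also give short proofs of the companion theorems for a fixed sign pattern and for $2\times2$ matrices.

## 1. The theorem, earlier work, and what is new

Matrices are real and of size $m\times n$, where $m,n\ge2$. Put $d=\min\{m,n\}$. For $1\le k\le d$ and $\epsilon\in\{\pm1\}^d$, let $\mathrm{SR}_k(\epsilon)$ be the set of matrices in which every minor $\mu$ of order $r\le k$ satisfies $\epsilon_r\mu\ge0$. Define $\mathrm{SSR}_k(\epsilon)$ in the same way with strict inequalities.

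Let $\mathrm{SR}_k$ and $\mathrm{SSR}_k$ be the unions of these sets over all $\epsilon$. We omit $k$ when $k=d$. Thus $\mathrm{SR}$ and $\mathrm{SSR}$ are the *sign regular* and *strictly sign regular* matrices. Let $P_n$ be the $n\times n$ antidiagonal permutation matrix.

**Theorem 1** (Choudhury–Yadav). *Let $\max\{m,n\}\ge3$, let $2\le k\le d$, and let $\mathcal S$ be $\mathrm{SR}_k$ or $\mathrm{SSR}_k$. A linear map $L:\mathbb R^{m\times n}\to\mathbb R^{m\times n}$ satisfies $L(\mathcal S)=\mathcal S$ if and only if it is a composition of maps of the following types:*

- (a) $A\mapsto D_1AD_2$, *where $D_1,D_2$ are diagonal with positive diagonal entries;*
- (b) $A\mapsto -A$;
- (c) $A\mapsto P_mA$;
- (d) $A\mapsto AP_n$;
- (e) $A\mapsto A^T$, *provided $m=n$.*

The cases $k=2$ and $k=d$ together are Theorem A of [4], including its strict version.

**Earlier work.** Berman, Hershkowitz and Johnson [3] found the preservers of square totally positive and totally nonnegative matrices. Choudhury and Yadav [4] proved Theorem 1 and the companion results in Section 4; see also their survey [5].

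The proof in [4] is the only earlier proof of Theorem 1 that I know of. It first shows that $\pm L$ permutes and rescales entries, and then treats square and rectangular matrices separately. In each case it locates the images of the corners, excludes corner configurations by cases, and follows the boundary and then the interior rows and columns. Three inductions on the size finish the argument.

**What is new.** The contribution is the proof. Lemma 2 characterizes positive rank-one matrices by a property that a preserver visibly respects. It follows that $L$ permutes rows and columns, and the single matrix $(i+j)$ then determines their order. All sizes are treated together, with no enumeration of corner configurations and no induction on the size.

**Borrowed ideas.** The reduction to maps that permute and rescale entries is used in [4]; we shorten its proof. Passing to closures goes back to [3]. Lemma 2 was suggested by the use in [4] of the all-ones matrix with a rescaled corner. Reducing a preserver problem to rank one is a classical strategy [7], and arguments like Lemma 3 are familiar from term-rank preservers [2]. No result from these papers is assumed.

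For the strict classes only, we use, as [4] does, the classical density theorem of Gantmacher and Krein [6]:
$$\mathrm{SR}(\epsilon)\subseteq\overline{\mathrm{SSR}(\epsilon)}.\tag{1}$$
Its standard proof is recalled in the appendix.

## 2. Two lemmas

"Positive" and "nonnegative" are meant entrywise. A *cell* is a position $p=(i,j)$, and the *corners* are $(1,1),(m,n),(1,n),(m,1)$. We write $E_p$ for the matrix unit at $p$ and $J$ for the all-ones matrix. Let $B^{(p)}$ denote $B$ with its entry at $p$ replaced by zero.

**Lemma 2** (erasing corners). *Let $\max\{m,n\}\ge3$ and $\mathrm{SR}\subseteq\mathcal C\subseteq\mathrm{SR}_2$. A positive matrix $B$ has rank one if and only if $B^{(p)}\in\mathcal C$ for four distinct cells $p$.*

*Proof.* A $2\times2$ submatrix of $B^{(p)}$ containing $p$ has negative determinant if $p$ is on its diagonal, and positive determinant if $p$ is on its antidiagonal. For $p=(1,1)$ or $(m,n)$ only the first case occurs. For $p=(1,n)$ or $(m,1)$ only the second occurs. Any other cell has neighbours on both sides in its row or its column, so both cases occur and $B^{(p)}\notin\mathrm{SR}_2$.

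Suppose $B$ has rank one and $p$ is a corner. Then $B^{(p)}$ is nonnegative and has rank at most two. Its $2\times2$ minors avoiding $p$ vanish, and those containing $p$ have a common sign. Hence $B^{(p)}\in\mathrm{SR}\subseteq\mathcal C$.

Conversely, suppose $B^{(p)}\in\mathcal C$ for four cells. These must be the corners. Consider a $2\times2$ block of $B$ in consecutive rows and columns. Since $\max\{m,n\}\ge3$, it avoids one of $(1,1),(m,n)$. Erasing that corner leaves the block unchanged and gives an $\mathrm{SR}_2$ matrix with a negative $2\times2$ minor. So the block has determinant $\le0$. The block also avoids one of $(1,n),(m,1)$, so in the same way its determinant is $\ge0$. All these blocks are therefore singular. Thus $b_{i+1,j}/b_{ij}$ is independent of $j$, and $B$ has rank one. ∎

**Lemma 3.** *Let $\Pi$ be the linear map with $\Pi(E_p)=E_{\pi(p)}$, where $\pi$ is a permutation of the cells. Suppose $\Pi$ sends positive rank-one matrices to rank-one matrices. Then, possibly after composing with transposition when $m=n$,*
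$$\Pi(A)=(a_{\sigma(i),\tau(j)})$$
*for some permutations $\sigma,\tau$.*

*Proof.* Let $X$ be a set of cells, with indicator matrix $\mathbf 1_X$. Then $J+\mathbf 1_X$ has rank one exactly when $X$ is a union of rows or a union of columns. Indeed, in a rank-one matrix with entries in $\{1,2\}$, either every row is constant, or some row contains both values and then all rows equal it.

So $\pi$ maps this finite family of sets injectively into itself, hence onto itself. It therefore permutes the minimal nonempty members, which are the rows and the columns. Two of these are disjoint exactly when they are distinct rows or distinct columns. So $\pi$ either sends rows to rows and columns to columns, or interchanges the two kinds. In the second case $m=n$, and transposing reduces it to the first. Each cell is the intersection of its row and its column, which gives the formula. ∎

## 3. Proof of Theorem 1

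The maps (a)–(e) permute the minors of each order $r$ and multiply them by nonzero factors whose sign depends only on $r$. This sign is $+1$ for (a) and (e), $(-1)^r$ for (b), and $(-1)^{r(r-1)/2}$ for (c) and (d). Their inverses are of the same types, so they map $\mathcal S$ onto itself.

Conversely, let $L(\mathcal S)=\mathcal S$ and put $\mathcal C=\overline{\mathcal S}$. Since $\mathrm{SR}_2$ is closed, and by (1) in the strict case,
$$\mathrm{SR}\subseteq\mathcal C\subseteq\mathrm{SR}_2 .$$
The range of $L$ is closed and contains $\mathcal S$, so it contains every $E_p$. Hence $L$ is invertible, and $L(\mathcal C)=\mathcal C$. We may freely compose $L$ with the maps (a)–(e).

**Step 1: $\pm L$ permutes and rescales entries.** Every matrix on the segment from $E_p$ to $E_q$ is sign regular: it is nonnegative, has at most one nonzero minor of order two, and has none of higher order. Its image is therefore a nonzero matrix that is nonnegative or nonpositive. So the sum of the entries of the image never vanishes along the segment, and it has the same sign at both ends. Hence the matrices $L(E_p)$ are all nonnegative or all nonpositive.

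Let $K$ be the cone of nonnegative matrices. Using (b), we may assume $L(K)\subseteq K$. The same argument shows that $L^{-1}(K)$ lies in $K$ or in $-K$, and $L^{-1}(L(J))=J$ excludes $-K$. Thus $L(K)=K$, so $L$ permutes the extreme rays of $K$:
$$L(E_p)=h_pE_{\pi(p)},\qquad h_p>0,\tag{2}$$
for a permutation $\pi$ of the cells.

**Step 2: rows and columns.** By (2), $L$ preserves positivity and
$$L(B^{(p)})=L(B)^{(\pi(p))}.$$
By Lemma 2, $L$ therefore sends positive rank-one matrices to positive rank-one matrices.

In particular, $L(J)=D_1JD_2$ with $D_1,D_2$ as in (a). Using (a), we may assume $L(J)=J$, that is, every $h_p=1$. By Lemma 3, and using (e) if necessary, we may assume $L(A)=(a_{\sigma(i),\tau(j)})$.

**Step 3: their order.** A matrix $(x_i+y_j)$ has rank at most two, and its minor in rows $i<i'$ and columns $j<j'$ is $-(x_{i'}-x_i)(y_{j'}-y_j)$. So the matrix $(i+j)$ is sign regular. Its image $(\sigma(i)+\tau(j))$ lies in $\mathrm{SR}_2$, so the nonzero numbers
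$$\bigl(\sigma(i')-\sigma(i)\bigr)\bigl(\tau(j')-\tau(j)\bigr),\qquad i<i',\ j<j',$$
all have the same sign. Fixing $j,j'$ shows that $\sigma$ is monotone, and fixing $i,i'$ shows that $\tau$ is monotone. Each is therefore the identity or the reversal, and $L$ is a composition of maps (c) and (d). ∎

## 4. The companion theorems

The remaining classifications in [4] follow from the same tools. We write $\circ$ for entrywise products and powers.

**Theorem 4** (fixed sign pattern). *Let $m,n\ge2$ and $2\le k\le d$, and let $\mathcal S$ be $\mathrm{SR}_k(\epsilon)$ or $\mathrm{SSR}_k(\epsilon)$. A linear map $L$ satisfies $L(\mathcal S)=\mathcal S$ if and only if it is a composition of maps (a), (e) and $A\mapsto P_mAP_n$.*

*Proof.* Sufficiency follows from the signs computed in Section 3.

For necessity, note that $L$ also preserves $-\mathcal S$, whose sign pattern is $((-1)^r\epsilon_r)$. So we may assume $\epsilon_1=1$. As before, $L$ is invertible and maps $\mathcal C=\overline{\mathcal S}$ onto itself, where now $\mathrm{SR}(\epsilon)\subseteq\mathcal C\subseteq\mathrm{SR}_2(\epsilon)$. All the matrices $L^{\pm1}(E_p)$ are nonnegative, so $L(K)=K$. Thus $L(A)=H\circ\Pi(A)$, where $H$ is positive and $\Pi$ permutes entries.

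For a positive matrix $B$, define the vector
$$\delta(B)=\Bigl(\log\frac{b_{ij}\,b_{i'j'}}{b_{ij'}\,b_{i'j}}\Bigr)_{i<i',\ j<j'} .$$
Then $B\in\mathrm{SR}_2(\epsilon)$ exactly when $\epsilon_2\delta(B)\ge0$, and $B$ has rank one exactly when $\delta(B)=0$.

If $R$ is positive of rank one, so is $R^{\circ t}$ for every real $t$. Hence $L(R^{\circ t})\in\mathcal C$, and
$$\epsilon_2\bigl(\delta(H)+t\,\delta(\Pi(R))\bigr)\ge0\qquad\text{for all }t\in\mathbb R .$$
So $\delta(\Pi(R))=0$. By Lemma 3, and using (e) if necessary, we may assume $L(A)=H\circ(a_{\sigma(i),\tau(j)})$.

Let $i\ne i'$ and $j\ne j'$. A nonnegative matrix with support $\{(i,j),(i',j')\}$ lies in $\mathcal C$ exactly when $\epsilon_2(i'-i)(j'-j)>0$. Its preimage under $L$ has support $\{(\sigma(i),\tau(j)),(\sigma(i'),\tau(j'))\}$. Therefore $(\sigma(i')-\sigma(i))(\tau(j')-\tau(j))$ always has the sign of $(i'-i)(j'-j)$. So $\sigma$ and $\tau$ are both increasing or both decreasing.

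Composing with $A\mapsto P_mAP_n$ if necessary, we may assume $L(A)=H\circ A$. Both $L(J)=H$ and $L^{-1}(J)=H^{\circ(-1)}$ lie in $\mathcal C$, so $\delta(H)=0$. Thus $H$ has rank one and $L$ is of type (a). ∎

**Theorem 5** (the $2\times2$ case). *Let $m=n=2$.*

1. *The linear maps sending $\mathrm{SR}=\mathrm{SR}_1$ onto itself are exactly the maps (2) and their negatives. The same holds for $\mathrm{SSR}_1$.*
2. *The linear maps sending $\mathrm{SSR}$ onto itself are exactly the compositions of (a)–(e).*

*Proof.* Sufficiency is clear in part 1 and was shown in Section 3 for part 2.

All three classes have closure $\mathrm{SR}=K\cup(-K)$. Step 1 did not use $\max\{m,n\}\ge3$, so up to sign every preserver has the form (2). This proves part 1.

The positive $2\times2$ matrices outside $\mathrm{SSR}$ are exactly those of rank one. So a preserver of $\mathrm{SSR}$ of the form (2) preserves positive rank-one matrices. The second paragraph of Step 2 reduces it to $A\mapsto(a_{\sigma(i),\tau(j)})$. Every permutation of $\{1,2\}$ is the identity or the reversal, which proves part 2. ∎

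In [4], part 1 is stated using generators: entrywise multiplication by positive matrices, negation, $A\mapsto P_2A$, transposition, and the swap of $a_{21}$ with $a_{22}$. The two descriptions agree. Indeed, that swap, its conjugate by $A\mapsto P_2A$, and transposition are the three adjacent swaps in the list $a_{11},a_{12},a_{21},a_{22}$, so they generate all permutations of the entries.

The proof of part 1 also applies to matrices with a single row or column, where again $\mathrm{SR}=K\cup(-K)$.

## Appendix: proof of (1)

This argument is classical; see [6] and [1, §2]. It uses the standard fact that all minors of a Vandermonde matrix $(x_i^{\,j})$ with $0<x_1<\dots<x_N$ are positive. For $0<q<1$, all minors of the $N\times N$ matrix
$$G_N=\bigl(q^{(i-j)^2}\bigr)=\bigl(q^{i^2}(q^{-2i})^j\,q^{j^2}\bigr)$$
are therefore positive. Also $G_N\to I$ as $q\to0$.

Let $A\in\mathrm{SR}(\epsilon)$ have rank $r$. We use downward induction on $r$. Since $B=G_mAG_n\to A$ as $q\to0$, it suffices to show $B\in\overline{\mathrm{SSR}(\epsilon)}$. The matrix $B$ has rank $r$. By the Cauchy–Binet formula, all its minors of each order $s\le r$ are nonzero with sign $\epsilon_s$. If $r=d$, we are done.

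Otherwise consider $B+t\epsilon_r\epsilon_{r+1}E_{(1,1)}$ for small $t>0$, where $\epsilon_0=1$ and the empty minor is $1$. Its minors of order at most $r$ keep their signs. A minor of order $r+1$ vanishes if it avoids $(1,1)$, and otherwise equals $t\epsilon_r\epsilon_{r+1}$ times a minor of $B$ of order $r$. Larger minors vanish. So this matrix lies in $\mathrm{SR}(\epsilon)$ and has rank $r+1$. By induction it lies in $\overline{\mathrm{SSR}(\epsilon)}$. Now let $t\to0$. ∎
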